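\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypo}[theorem]{Hypothesis}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}

\title[A short proof of the Hasse principle]
{A short proof of the Hasse principle for three classes of varieties over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


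\begin{document}

\begin{abstract}
We give a short proof of Tian's theorem that, over a global function field, the Hasse principle holds for smooth quadrics, for smooth cubic hypersurfaces of dimension at least $4$, and, in odd characteristic, for smooth complete intersections of two quadrics of dimension at least $3$. For cubics the lower bound on the characteristic drops from $7$ to $5$. The proof is a dimension count for sections with base points. It uses no semistable models, no classification of singular fibers and no stable maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A variety over a global field $K$ can have a $K$-point only if it has a point over every completion of $K$. One says that the Hasse principle holds if this condition is also sufficient. The model case is that of quadrics, settled by the Hasse--Minkowski theorem. A conjecture of Colliot-Th\'el\`ene predicts the same for smooth Fano complete intersections of dimension at least $3$.

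The purpose of this article is to give a short proof of the following theorem.

\begin{thm}\label{thm:main}
Let $K$ be a global function field. The Hasse principle over $K$ holds for:
\begin{enumerate}
\item smooth quadrics of positive dimension;
\item smooth cubic hypersurfaces in $\PP^n$, $n\geq 5$, if $\operatorname{char}K\geq 5$;
\item smooth complete intersections of two quadrics in $\PP^n$, $n\geq 5$, if $\operatorname{char}K\neq 2$.
\end{enumerate}
\end{thm}

The theorem is due to Tian \cite{Tian}, who assumes $\operatorname{char}K\geq 7$ in (2). He analyzes the singular fibers of semistable models case by case, and then compares components of spaces of stable maps. His proof also depends on weak approximation for cubic surfaces over function fields of curves \cite{TianWA} and on Koll\'ar's results on fundamental groups.

Browning and Vishe \cite{BV} treat cubics of dimension at least $6$ over $\FF_q(t)$, in characteristic at least $5$, by the circle method.

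More recent work goes through zero-cycles and the integral Tate conjecture. Building on \cite{KT}, Tian \cite{TianLG} shows that the Brauer--Manin obstruction governs the Hasse principle for quartic del Pezzo surfaces in odd characteristic. Tian and Xu \cite{TX} obtain a local-global principle for zero-cycles on separably rationally connected varieties that have a smooth model. These results lie much deeper than anything used here.

As in \cite{Tian}, the fibration argument of \cite{CTSD} then gives the following. We include the deduction.

\begin{thm}\label{thm:wa}
The varieties in Theorem \ref{thm:main} (3) satisfy weak approximation.
\end{thm}

We keep the outer frame of Tian's proof, which was inspired by \cite{dHS}. Let $L$ be the maximal constant extension of $K$ and let $\sigma\in\operatorname{Gal}(L/K)$ be the Frobenius. It is enough to find a $\sigma$-invariant irreducible family of $L$-points. Two observations make this easier.

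First, we allow sections to have base points, that is, we work with quasi-maps (see \cite{CKM}). Their moduli space is cut out by explicit equations. If the Fano index is at least $3$, it is a normal local complete intersection near every sufficiently free point, whatever the base points over the good fibers may be. In index $2$ one tangent cone has to be computed (Proposition \ref{prop:unique}). A unirational parametrization moves an arbitrary chain of rational curves into the free locus, so we never need to know how these curves degenerate. This step plays the role of the combs in \cite{Tian, KT}. It uses Hartshorne's connectedness theorem, which Tian and Zong \cite{TZ} applied to similar spaces for a different purpose.

Second, at a place of bad reduction we stay in a small neighborhood of the given local point. The rest of the singular fiber is then irrelevant. What remains is to join some $s\in X(L)$ to $\sigma s$ by rational curves inside these neighborhoods (Theorem \ref{thm:criterion}). For two quadrics this follows from weak approximation on quadrics. For cubics we use Madore's chain of tangent sections \cite{Madore}. One rescaling gives every cubic the same reduction, and the approximation that we need comes from counting jets on $X_0X_1X_2+X_3^3=0$.

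Sections \ref{sec:models} and \ref{sec:invariant} contain the general argument. The three cases are treated in Sections \ref{sec:2}, \ref{sec:3} and \ref{sec:22}. Section \ref{sec:2} is classical and independent of the others. No result of \cite{Tian} or \cite{TianWA} is assumed.

\section{Models and quasi-sections}\label{sec:models}
Let $\FF$ be the constant field of $K$, let $k$ be its algebraic closure, and put $L=Kk$. Then $L=k(B)$ for a smooth projective curve $B$ of genus $g$, defined over $\FF$. For $b\in B(k)$ we write $\OO_b=k[[t]]$ and $L_b=k((t))$ for the completions. Outside Section \ref{sec:2} the characteristic is odd.

We use the following standard facts without further comment. By the Tsen--Lang theorem, a system of forms over $L$ has a non-trivial zero if the number of variables exceeds the sum of the degrees. Ternary quadratic forms over $L_b$ are isotropic as well. So over $L$ or $L_b$ a quadric of rank at least $3$ is rational, and over $L$ its smooth locus satisfies weak approximation. Over a complete discretely valued field, the points of a smooth geometrically integral variety are Zariski dense if there is one, and smooth morphisms are open on points.

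\subsection{Models}
Let $X\subset\PP^n_L$ be a smooth complete intersection of positive dimension, defined by forms $F=(F_1,\ldots,F_r)$ of the same degree $e\geq 2$. Its index is $\iota=n+1-re$. A polynomial map between lattices, or between vector bundles, is \emph{integral} if it has regular coefficients in local bases.

\begin{defn}
A \emph{model} of $X$ is a pair of vector bundles $E,W$ on $B$, with generic fibers $L^{n+1},L^r$, such that $F:E\to W$ is integral. It defines a subscheme $\mcX\subset\PP(E)$ of the bundle of lines in $E$.
\end{defn}

We write $E_b\subset L_b^{n+1}$ for the completed stalk. These lattices can be prescribed arbitrarily at finitely many points. If $x\in E_b$ is a non-zero solution of $F(x)=0$, put
\[
\delta_b(x)=\operatorname{length}\operatorname{coker}(dF_x:E_b\to W_b).
\]
This is N\'eron's defect of smoothness. It is finite because $X$ is smooth. We call $b$ \emph{good} if $dF$ is surjective at every non-zero solution of $F=0$ in $E_b/tE_b$, and \emph{bad} otherwise. There are finitely many bad points.

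Every local point has defect zero in a suitable model.

\begin{lem}\label{lem:lattice}
Let $\phi$ be a homogeneous polynomial map from $L_b^{l+1}$ to $L_b^{n+1}$, and let $y=\phi(a)$ be a non-zero solution of $F=0$. There are lattices $A_b\ni a$, $E_b$ and $W_b$ such that $\phi:A_b\to E_b$ and $F:E_b\to W_b$ are integral and $\delta_b(y)=0$. If the data are defined over a completion of $K$, so are the lattices.
\end{lem}

\begin{proof}
For $c'\gg c\gg 0$ take
\[
E_b=\OO_by+t^c\OO_b^{n+1},\qquad W_b=dF_y(t^c\OO_b^{n+1}),\qquad A_b=\OO_ba+t^{c'}\OO_b^{l+1}.
\]
The expansions $F(\lambda y+t^cv)=\lambda^{e-1}dF_y(t^cv)+t^{2c}(\ldots)$ and $\phi(\lambda a+t^{c'}v)=\lambda^{\deg\phi}y+t^{c'}(\ldots)$ show that both maps are integral.
\end{proof}

\subsection{Quasi-sections}
Fix a model. A \emph{quasi-section} of degree $d$ is a line bundle $\mcM$ of degree $d$ with a non-zero $z\in H^0(E\otimes\mcM)$ such that $F(z)=0$, taken up to isomorphism. It determines a point of $X(L)$. The quasi-sections without zeros are the sections of $\mcX\to B$. In general we write $z=D+u$, where $D$ is the divisor of zeros of $z$ and $u$ is a section of degree $d-\deg D$.

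Quasi-sections of degree $d$ form a closed subscheme $Q_d$ of the Quot scheme of invertible subsheaves $\mcM^{-1}\subset E$. For $d$ large, as we always assume, this Quot scheme is a projective bundle over $\Pic^dB$, and $Q_d$ is the zero scheme of a section of a vector bundle with fibers $H^0(W\otimes\mcM^e)$. Hence every component of $Q_d$ has dimension at least
\[
\rho_d=g-1+\chi(E\otimes\mcM)-\chi(W\otimes\mcM^e)=\rho_0+\iota d,
\]
and $Q_d$ is a local complete intersection wherever it has this dimension.

To $z$ we attach the complex
\begin{equation}\label{eq:complex}
\OO_B\xrightarrow{\ z\ }E\otimes\mcM\xrightarrow{\ dF_z\ }W\otimes\mcM^e
\end{equation}
in degrees $-1,0,1$. The cokernel of $dF_z$ has length $\delta(z)=\sum_b\delta_b(z)$. The middle cohomology sheaf $N_z$ has rank $\dim X$, and $\chi(N_z)=\rho_d+\delta(z)$. For a section $u$, the Zariski tangent space to the space of sections is $H^0(N_u)$. It becomes $H^0(N_u(-D))$ if the restriction of $u$ to a divisor $D$ is kept fixed.

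\begin{defn}
Let $\mu(z)$ be the least degree of a line bundle that receives a non-zero map from $N_z$. We call $z$ \emph{$m$-free} if $\mu(z)\geq 2\delta(z)+3g+m$, and \emph{free} if it is $0$-free.
\end{defn}

\begin{lem}\label{lem:open}
An $m$-free $z\in Q_d$ has an open neighborhood $\Omega$ such that for all $D+u\in\Omega(k)$:
\begin{enumerate}
\item $\deg D+\delta(u)\leq\delta(z)$;
\item $H^1(N_u(-D'))=0$ for every divisor $D'$ of degree at most $m$;
\item $\delta_b(u)=0$ if $b$ is good or if $\delta_b(z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a line bundle $\mcA$ of degree $\mu(z)-1$. For $z'\in Q_d$, twist the complex (\ref{eq:complex}) of $z'$ by $\omega_B\otimes\mcA^{-1}$. By Serre duality its first hypercohomology group has dimension
\[
\dim\Hom(N_{z'},\mcA)+\delta(z').
\]
This is upper semicontinuous in $z'$, so near $z$ it is at most $\delta(z)$. If $N_{z'}$ has a non-zero map to a line bundle $\mcB$, then $h^0(\mcA\otimes\mcB^{-1})\leq\delta(z)$. Riemann--Roch now gives $\mu(z')\geq\mu(z)-\delta(z)-g$.

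Write $z'=D+u$. Then $dF_{z'}$ is $dF_u$ times the $(e-1)$-st power of the equation of $D$. So $\deg D+\delta(u)\leq\delta(z')\leq\delta(z)$, which is (1). Moreover $N_{z'}$ modulo torsion is $N_u(D)$. Thus $\mu(u)=\mu(z')-\deg D\geq 2g+m$, and (2) follows from Serre duality. Statement (3) is automatic at good points. At each of the finitely many bad points, $\delta_b(z')=0$ is an open condition that implies $\delta_b(u)=0$.
\end{proof}

By a \emph{parametrization} of $X$ we mean a vector $\phi=(\phi_0,\ldots,\phi_n)$ of forms of the same degree $h$, without common factor, that defines a dominant separable map $\PP^l\dashrightarrow X$.

\begin{lem}\label{lem:free}
Let $\phi$ be a parametrization over $L$, and let $A$ be a vector bundle with generic fiber $L^{l+1}$ such that $\phi:A\to E$ is integral. There is a constant $c$ with the following property. For every line bundle $\mcL$ of large degree and general $a\in H^0(A\otimes\mcL)$, the quasi-section $z=\phi(a)\in H^0(E\otimes\mcL^h)$ satisfies
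\[
\delta(z)\leq c,\qquad \mu(z)\geq\deg\mcL-c.
\]
Moreover $\delta_b(z)=0$ at every $b$ such that $\delta_b(\phi(a_b))=0$ for some $a_b\in A_b$.
\end{lem}

\begin{proof}
Outside a finite set of points, $b$ is good and the zero locus of $\phi$ has codimension at least $2$ in $A_b/tA_b$. A general section of the globally generated bundle $A\otimes\mcL$ misses these loci. So $\delta_b(z)=0$ at all such points.

At each remaining point choose $a_b\in A_b$ with $\phi(a_b)\neq 0$ and with $c_b=\delta_b(\phi(a_b))$ minimal. The condition $\delta_b(\phi(a))\leq c_b$ is open and depends only on $a$ modulo $t^{c_b+1}$. When $\deg\mcL$ is large it holds for some $a$, hence for general $a$. This proves the assertions on $\delta$.

Since $\phi$ is separable, its differential at a general $a$ induces a generically surjective map $A\otimes\mcL\to N_z$. A non-zero map $N_z\to\mcB$ therefore gives a non-zero map $A\to\mcB\otimes\mcL^{-1}$. So $\deg\mcB-\deg\mcL$ is bounded below in terms of $A$.
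\end{proof}

\section{Galois invariant components of spaces of quasi-sections}\label{sec:invariant}
In this section we assume that either $\iota\geq 3$, or $X$ is a smooth intersection of two quadrics $q_1=q_2=0$ in $\PP^5$. We refer to the second case as the case $\iota=2$.

\subsection{Uniqueness of the component}
In the case $\iota=2$ we need the lines on $X$. Write $q(x,y)=q(x+y)-q(x)-q(y)$, and for $x\in X$ let $T_x$ be the linear space $q_1(x,\cdot)=q_2(x,\cdot)=0$. The Fano scheme of lines on $X$ is a smooth geometrically connected surface \cite{Reid, Wang}. So the universal line $\Lambda$ is an integral threefold. The fiber $\Lambda_x$ of $\Lambda\to X$ is the intersection of the two conics $q_1=q_2=0$ in $\PP(T_x/x)$. Thus $\Lambda\to X$ has degree $4$, and it is finite \'etale over a dense open set because the characteristic is odd. We call an $L$-point $x$ of this open set \emph{transitive} if $\Lambda_x$ is the spectrum of a field.

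\begin{prop}\label{prop:unique}
Let $Z\subset Q_d$ be an irreducible closed subset containing a free quasi-section $z$ with $\delta_b(z)=0$ at all bad points. If $\iota=2$, assume also that some member of $Z(k)$ determines a transitive point of $X(L)$. Then $Z$ lies in exactly one irreducible component of $Q_d$.
\end{prop}

\begin{proof}
Let $\Omega\ni z$ be as in Lemma \ref{lem:open}. For $D+u\in\Omega$ with $\deg D=j$ we have $\delta(u)=0$ and $H^1(N_u)=0$. So the tangent space to $Q_{d-j}$ at $u$ has dimension $\rho_{d-j}$. The points of $\Omega$ with $\deg D=j$ therefore form a set of dimension at most
\[
j+\rho_{d-j}=\rho_d-j(\iota-1).
\]
Hence $\Omega$ is a local complete intersection of dimension $\rho_d$, and it is smooth where $j=0$. If $\iota\geq 3$, then $\Omega$ is normal by Serre's criterion, and we are done.

Let $\iota=2$, and suppose that $Z$ lies in several components. The spectrum of a Cohen--Macaulay local ring is connected in codimension one \cite{Hartshorne}. So two components contain a common irreducible divisor $\Delta\supset Z$. We get a contradiction by showing that $\OO_{Q_d,\Delta}$ is a domain.

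A general point of $\Delta$ is singular on $Q_d$, so it has $j=1$. Since $\dim\Delta=1+\rho_{d-1}$, there is a generically reduced component $M$ of $Q_{d-1}$ such that the proper map $(b,u)\mapsto b+u$ sends $B\times M$ onto $\Delta$. Let $\eta$ be the generic point of $B\times M$ and $\kappa$ its residue field. Evaluation $(b,u)\mapsto u(b)$ gives a rational map $M_L\dashrightarrow X$. Let $x\in X(\kappa)$ be its value at $\eta$.

As $Z\subset\Delta$, this rational map sends some $u_0\in M(k)$ to a transitive point. Pull $\Lambda$ back to the normalization of $M_L$. Near a point above $u_0$ we get a finite \'etale cover of a normal integral scheme with one connected fiber. Such a cover is integral. Hence $\Lambda_x$ is the spectrum of a field.

The map $(b,u)\mapsto(b,b+u)$ identifies $B\times Q_{d-1}$ with the zero scheme of the universal quasi-section $\zeta$ on $B\times Q_d$. Let $(R,\mathfrak m)$ be the local ring of $B\times Q_d$ at $\eta$. It has dimension $2$. After trivializing the universal line bundle, $\zeta=(\zeta_0,\ldots,\zeta_5)$ is a vector of generators of $\mathfrak m$ with $q_1(\zeta)=q_2(\zeta)=0$. Apply to these equations a non-zero rational vector field $\partial$ on $B$. This gives
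\[
q_i(\partial\zeta,\zeta)+(\partial q_i)(\zeta)=0.
\]
The zero of $b+u$ at $b$ is simple, so $\partial\zeta$ modulo $\mathfrak m$ is a non-zero vector representing $x$. Therefore $\gr_{\mathfrak m}R$ is a quotient of
\[
\kappa[\zeta_0,\ldots,\zeta_5]/\bigl(q_1(x,\zeta),\,q_2(x,\zeta),\,q_1(\zeta),\,q_2(\zeta)\bigr).
\]
This is a polynomial ring in one variable over the homogeneous coordinate ring of the integral complete intersection $\Lambda_x$. It is thus a domain of dimension $2$, so it equals its two-dimensional quotient $\gr_{\mathfrak m}R$. Hence $R$ is a domain. Finally $R$ is faithfully flat over $\OO_{Q_d,\Delta}$, so that ring is a domain too.
\end{proof}

\subsection{A criterion for rational points}
Now let $F$ have coefficients in $K$. Fix a finite $\sigma$-stable set $S\subset B(k)$ outside which $F$ has regular coefficients and the standard lattices are good.

\begin{hypo}\label{hyp}
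Over its own function field $K(X)$, the variety $X$ has a parametrization. If $\iota=2$, the generic fiber of this parametrization is geometrically irreducible.
\end{hypo}

Assume this. Clearing denominators, we get a vector $\Psi(x,a)$ of bihomogeneous polynomials over $K$, of degree $h$ in $a$. There is a dense open subset $X^0\subset X$ such that $\Psi(x,\cdot)$ is a parametrization with the same properties for every point $x$ of $X^0$. We shrink $X^0$ so that the coordinate $X_0$ does not vanish on it.

Suppose that, at each place of $K$ below $S$, we are given a point of $X^0$ over the completion. This gives points $P_b\in X^0(L_b)$ for $b\in S$, and $\sigma$ permutes them. In particular, \emph{if $s\in X(L)$ is close to all the $P_b$, then so is $\sigma s$.}

\begin{defn}
Let $U=(U_b)_{b\in S}$ be a family of neighborhoods of the $P_b$ in $X^0(L_b)$. A vector in $L^{n+1}$ is \emph{admissible} if, for each $b\in S$, its coordinate $X_0$ is a unit at $b$ and it represents a point of $U_b$. A \emph{$U$-path} from $\gamma(0)$ to $\gamma(1)$ is a vector $\gamma\in L[\tau]^{n+1}$ such that $\gamma(\tau)$ is admissible for $\tau=0,1$ and for all but finitely many $\tau\in k$. Two points of $X(L)$ are \emph{$U$-linked} if they have admissible representatives that are joined by a finite chain of $U$-paths.
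\end{defn}

The choice of representatives does not matter: two admissible representatives $x,x'$ of the same point are joined by the $U$-path $(1-\tau)x+\tau x'$.

\begin{thm}\label{thm:criterion}
Suppose that for every $U$ some $s\in X(L)$ is $U$-linked to $\sigma s$. Then $X$ has a point over the constant extension of $K$ of degree $m$, for all large $m$.
\end{thm}

\begin{proof}
Represent $P_b$ by the vector with $X_0=1$. At each place below $S$, choose a vector $a_b$ over the completion of $K$ with $\Psi(P_b,a_b)\neq 0$, and apply Lemma \ref{lem:lattice} to $\Psi(P_b,\cdot)$. Take the standard lattices elsewhere. We obtain bundles $A,E,W$ defined over $\FF$, with all bad points in $S$. By continuity and homogeneity we can choose $U$ so small that, for all admissible $x$ and all $b\in S$,
\[
\Psi(x,\cdot):A_b\to E_b\text{ is integral}\qquad\text{and}\qquad\delta_b(\Psi(x,a_b))=0.
\]

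Take a chain of $U$-paths from a vector $s$ to $\sigma s$. For each path $\gamma$ in the chain, $\Psi(\gamma(\tau),\cdot)$ is integral at $S$ for infinitely many $\tau\in k$. Hence so are all its coefficients as a polynomial in $\tau$. Replace $(E,W)$ by $(E(D),W(eD))$ for a large $\sigma$-invariant divisor $D$ disjoint from $S$. Then these coefficients are integral everywhere, and the bad points are unchanged.

Let $\mcL$ be a line bundle of large degree defined over $\FF$, and put $d=h\deg\mcL$. For each of the finitely many endpoints $x$ of the paths, let $Z(x)$ be the closure of the image of
\[
H^0(A\otimes\mcL)\dashrightarrow Q_d,\qquad a\mapsto\Psi(x,a).
\]
By Lemma \ref{lem:free}, $Z(x)$ contains a free quasi-section with $\delta_b=0$ on $S$.

If $\iota=2$, the generic fiber of $\Psi(x,\cdot)$ is geometrically irreducible, so $\Lambda$ pulls back to an integral \'etale cover of an open subset of $\PP^l_L$. Hilbert's irreducibility theorem holds over $L$ \cite[Chapter 13]{FJ}. It gives a point of $\PP^l(L)$ whose image in $X(L)$ is transitive. When $\deg\mcL$ is large, this point is represented by a section of $A\otimes\mcL$.

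Thus in both cases Proposition \ref{prop:unique} shows that $Z(x)$ lies in a unique component $M(x)$ of $Q_d$. If $\gamma$ is a path of the chain from $x$ to $x'$, the quasi-sections $\Psi(\gamma(\tau),a)$ form an irreducible family whose closure contains $Z(x)$ and $Z(x')$. So $M(x)=M(x')$. Since $\Psi$ and the bundles are $\sigma$-invariant, we conclude that
\[
\sigma M(s)=M(\sigma s)=M(s).
\]
Therefore $M(s)$ descends to a geometrically irreducible variety over $\FF$. By the Lang--Weil estimate it has points over all extensions of $\FF$ of large degree. Such a point is an invertible subsheaf of $E$, and its generic fiber is the required point of $X$.
\end{proof}

As in \cite{Tian}, we return to $K$ by two classical descents.

\begin{lem}\label{lem:descent}
A cubic hypersurface with a point over a tower of quadratic extensions of $K$ has a $K$-point. An intersection of two quadrics with a point over an extension of odd degree has a $K$-point.
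\end{lem}

\begin{proof}
The line through two conjugate points of a cubic either lies on it or meets it in a third, rational, point. By the Amer--Brumer theorem \cite{Brumer}, $q_1$ and $q_2$ have a common zero over a field $K'$ if and only if $q_1+\tau q_2$ is isotropic over $K'(\tau)$. By Springer's theorem \cite{Springer}, isotropy descends along extensions of odd degree.
\end{proof}

\section{Hasse principle for quadrics}\label{sec:2}
We recall the classical proof of Theorem \ref{thm:main} (1), which for conics goes back to Witt. Let $B_0$ be the smooth projective curve over $\FF$ with function field $K$.

Consider a conic with points everywhere locally. Its quaternion algebra splits at every place, so it extends to an Azumaya algebra on $B_0$. We have $\Br(\FF)=0$, and $\Br(B)=0$ by Tsen's theorem. So the Hochschild--Serre sequence embeds $\Br(B_0)$ in $H^1(\FF,\Pic B)$. This group vanishes, since $H^1(\FF,\mathbb Z)=0$ and since $H^1(\FF,\Pic^0B)=0$ by Lang's theorem on connected groups over finite fields. Hence the conic has a $K$-point.

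A smooth quadric surface is the Weil restriction of a conic, its variety of lines, from an \'etale quadratic $K$-algebra. So this case follows from the previous one.

A quadratic form in $n+1\geq 5$ variables is always isotropic. Indeed, let the variables range over $H^0(B_0,\OO(D))$ with $\deg D=d$ large. By Riemann--Roch we have $(n+1)d+O(1)$ unknowns over $\FF$ and $2d+O(1)$ quadratic equations. The Chevalley--Warning theorem gives a non-trivial solution.

\section{Hasse principle for cubics}\label{sec:3}
In this section the characteristic is at least $5$, and $T_x$ denotes the tangent hyperplane to a cubic at $x$.

\subsection{Geometry of cubics}
The second fundamental form at $x$ is the form induced by the Hessian of $F$ on the tangent space at $x$. The parametrization in (3) below is the classical one of Segre and Manin.

\begin{lem}\label{lem:cubic}
Let $Y\subset\PP^n$, $n\geq 3$, be a smooth cubic hypersurface over an infinite field.
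\begin{enumerate}
\item For general $x$, the second fundamental form at $x$ is non-degenerate and $Y\cap T_x$ is geometrically integral.
\item For any $x$ and general $y$, the intersection $Y\cap T_x\cap T_y$ is smooth.
\item If $Y$ has a rational point, it has a parametrization over the ground field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Gauss map $x\mapsto T_x$ is a morphism given by quadrics. So it is finite, and its degree onto its image $Y^*$ divides $3\cdot 2^{n-1}$. It is therefore separable, and its differential is injective at a general point. The kernel of this differential is the radical of the second fundamental form. By finiteness $Y\cap T_x$ has isolated singularities, so it is geometrically integral if $n\geq 4$. If $n=3$, take $x$ outside the $27$ lines.

(2) Let $T_y\neq T_x$, and suppose that the intersection is singular at $z$. Then either $T_z=T_x$, or $T_y$ lies on the line joining $T_x$ and $T_z$ in the dual space. The first case concerns finitely many $z$. A general $T_y$ misses them, because the non-zero quadric $z\cdot\nabla F$ does not contain $Y$. In the second case $T_y$ lies on a cone with vertex $T_x$ and of dimension at most $n-1$. If this happened for general $y$, then $Y^*$ would be a cone with vertex $T_x$. But the tangent hyperplane to $Y^*$ at a general point $T_y$ is the one defined by $y$. We would get $y\in T_x$ for general $y$, which is absurd.

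(3) A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational \cite{Kollar}. So there is a rational point $x$ as in (1). The cubic $\Sigma=Y\cap T_x$ is rational, by projection from its double point $x$. Since $x\in\Sigma$, the generic point $z$ of $\Sigma$ also satisfies (1), so $Y\cap T_z$ is rational over the function field of $\Sigma$. Thus the pairs $(z,y)$, with $z\in\Sigma$ general and $y\in Y\cap T_z$, form a rational variety.

We claim that $(z,y)\mapsto y$ has surjective differential at a general point. The image of the differential contains the tangent space of $Y\cap T_z$. Suppose that it is no larger. Differentiating $\nabla F(z)\cdot y=0$, we find that the Hessian at $z$ pairs $y$ to zero with every tangent vector of $\Sigma$. The points $y$ span $T_z$, so this contradicts the non-degeneracy at $z$.
\end{proof}

\subsection{Approximation at special places}
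We use affine coordinates $\xi_i=X_i/X_0$.

\begin{defn}
A cubic polynomial $f\in\OO_b[\xi_1,\ldots,\xi_n]$, $n\geq 3$, is \emph{special} if
\[
f\equiv\xi_1\xi_2+\xi_3^3+G\pmod t,
\]
where $G$ has degree at most $2$ and contains none of $\xi_1^2$, $\xi_1\xi_2$, $\xi_2^2$.
\end{defn}

The next lemma is an elementary instance of the link between jets and canonical singularities found by Musta\c{t}\u{a} \cite{Mustata}.

\begin{lem}\label{lem:jets}
Let $F$ be the homogenization of a special polynomial. Then $F$ is irreducible modulo $t$. For every $m\geq 1$, the set
\[
J_m=\{x\in(\OO_b/t^m)^{n+1}\ :\ F(x)\equiv 0\bmod t^m,\quad dF_x\equiv 0\bmod t\}
\]
has dimension at most $mn-1$ over $k$.
\end{lem}

\begin{proof}
Replace $X_0,X_1,X_2,t$ by $\lambda^2X_0,\lambda^{-1}X_1,\lambda^{-1}X_2,\lambda^4t$. As $\lambda\to 0$, the form $F$ tends to $X_0X_1X_2+X_3^3$, which is irreducible. The sets $J_m$ are cones, so their dimension can only go up in the limit. We may therefore assume that $F=X_0X_1X_2+X_3^3$.

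Fix the orders $\alpha_0,\alpha_1,\alpha_2,\beta\in[0,m]$ of $X_0,X_1,X_2,X_3$, and put $\alpha=\alpha_0+\alpha_1+\alpha_2$. This imposes $\alpha+\beta$ conditions, and $\beta\geq 1$ on $J_m$. If $3\beta\geq m$, the equation forces $\alpha\geq m$. If $3\beta<m$, it forces $\alpha=3\beta$, and it determines $m-\alpha$ further coefficients of $X_2$ in terms of $X_0,X_1,X_3$. In both cases the codimension in $(\OO_b/t^m)^{n+1}$ is at least $m+1$.
\end{proof}

We now move sections away from the singularities by comparing dimensions. Tian uses this idea in \cite{TianWA} and \cite{Tian}, with discrepancies on a resolution in place of jets.

\begin{prop}\label{prop:approx}
Let $Y\subset\PP^n_L$, $n\geq 3$, be a smooth cubic hypersurface whose affine equation is special at every point of a finite set $S$. Let $Y'\subset Y$ be a dense open subset, and for $b\in S$ let $Y'_b$ be a dense open subset of the reduction at $b$. Then some point of $Y'(L)$ reduces into $Y'_b$ for all $b\in S$.
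\end{prop}

\begin{proof}
The cubic $Y$ has an $L$-point, hence a parametrization $\phi$. At $b\in S$ take the standard lattices $E_b,W_b$, and a lattice $A_b$ so small that $\phi$ is integral. At every other $b$ we can arrange that $\phi$ and $F$ are integral and that $\delta_b(\phi(a_b))=0$ for some $a_b\in A_b$. Indeed, the standard lattices work for almost all $b$, and Lemma \ref{lem:lattice} handles the rest.

By Lemma \ref{lem:free} there is an $m$-free $z\in Q_d$ with $m>\delta(z)+|S|$ and with $\delta_b(z)=0$ outside $S$. Let $\Omega$ be its neighborhood from Lemma \ref{lem:open}. We claim that $\delta(u)=0$ for some $D+u\in\Omega$.

Consider the points $D+u\in\Omega$ with given values of $j=\deg D$ and of $\delta_b=\delta_b(u)$, $b\in S$. There are finitely many possibilities for these values. Suppose that $\delta=\sum\delta_b$ is positive, and restrict $u$ to the divisor $D'=\sum\delta_bb$. If $\delta_b>0$, then $dF_u\equiv 0\bmod t^{\delta_b}$, so by Taylor's formula
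\[
F(u+t^{\delta_b}v)\equiv 0\pmod{t^{2\delta_b}}\qquad\text{for all }v\in\OO_b^{n+1}.
\]
Thus every lift of the vector $u\bmod t^{\delta_b}$ to $(\OO_b/t^{2\delta_b})^{n+1}$ lies in $J_{2\delta_b}$. The lifts depend on $(n+1)\delta_b$ parameters. The group $(\OO_b/t^{\delta_b})^*$ has dimension $\delta_b$ and acts freely on primitive vectors. By Lemma \ref{lem:jets}, the restriction of the section $u$ to $\delta_bb$ therefore depends on at most
\[
(2n\delta_b-1)-(n+1)\delta_b-\delta_b=(n-2)\delta_b-1
\]
parameters. The sections $u$ with a given restriction to $D'$ depend on at most
\[
h^0(N_u(-D'))=\chi(N_u(-D'))=\rho_{d-j}-(n-2)\delta
\]
parameters. So the points $D+u$ under consideration form a set of dimension less than $j+\rho_{d-j}$. This number is at most $\rho_d$, since $\iota=n-2\geq 1$. As $\dim\Omega\geq\rho_d$, the claim follows.

Let $u$ be as in the claim. It lies in the smooth locus of the model over $B$. Choose a good point $b'\notin S$ whose fiber is not contained in the closure of $Y\setminus Y'$. Since $H^1(N_u(-S-b'))=0$, the evaluation map from the space of sections to the product of the fibers over $S\cup\{b'\}$ is smooth at $u$. These fibers are irreducible, so a general deformation of $u$ has the required properties.
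\end{proof}

\subsection{Linking a point to its conjugate}
The following rescaling takes the place of semistable reduction.

\begin{lem}\label{lem:normalform}
Let $X\subset\PP^n$, $n\geq 5$, be a smooth cubic hypersurface over $L_b$. Let $P\in X(L_b)$ be a point of the chart $X_0\neq 0$ that satisfies Lemma \ref{lem:cubic} (1), and whose second fundamental form has Witt index at least $2$. Let $U_b$ be a neighborhood of $P$. Then the chart has affine coordinates centered at $P$ in which $X$ has an equation $f\in\OO_b[\xi_1,\ldots,\xi_n]$ with
\begin{equation}\label{eq:normal}
f\equiv\xi_1\xi_2+\xi_3^3+\xi_3\xi_4+\xi_5\pmod t,
\end{equation}
and such that all solutions of $f=0$ in $\OO_b^n$ lie in $U_b$.
\end{lem}

\begin{proof}
Expand an equation at $P$ as $f=f_1+f_2+f_3$. On the hyperplane $f_1=0$, the form $f_2$ is the second fundamental form. It does not divide $f_3$ there, because $X\cap T_P$ is integral. So it has an isotropic vector on which $f_3\neq 0$. Take this as the third basis vector, and scale $f$ so that $\xi_3^3$ has coefficient $1$. By Witt's theorem we can complete the basis so that $f_1=\xi_5$ and
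\[
f_2|_{\xi_5=0}=\xi_1\xi_2+\xi_3\xi_4+q(\xi_6,\ldots,\xi_n).
\]
Give the variables the weights $(w_1,\ldots,w_n)=(3,3,2,4,6,4,\ldots,4)$. The four monomials in (\ref{eq:normal}) have weight $6$, and all other monomials of $f$ have larger weight. Now replace $f$ by $t^{-6c}f(t^{cw_1}\xi_1,\ldots,t^{cw_n}\xi_n)$ with $c$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Call the given field $K_0$, and let $X$ have points over all its completions. Choose a non-empty finite set of places outside which the equation of $X$ is integral with smooth reduction. Let $\pi\in K_0$ be a uniformizer at each of these places. Put $K=K_0(\sqrt\pi)$, and let $S$ be the set of places of $L$ above them. By Lemma \ref{lem:descent}, it suffices to verify the assumption of Theorem \ref{thm:criterion} over $K$ and to take for $m$ a power of $2$.

We have $\iota=n-2\geq 3$, and Hypothesis \ref{hyp} holds by Lemma \ref{lem:cubic} (3). Choose the $P_b$ to be general points defined over the completions of $K_0$. Every element of such a completion is a square in $L_b$. So the second fundamental form at $P_b$, which has rank $n-1\geq 4$, has Witt index at least $2$.

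Given $U$, apply Lemma \ref{lem:normalform} at each $b\in S$. Approximate the local coordinates, and the scalar factors of the equations, by ones defined over $L$. This gives a single coordinate system and a single equation $f$ with coefficients in the semilocal ring $R\subset L$ of $S$. At each $b\in S$ the congruence (\ref{eq:normal}) holds, $P_b$ reduces to the origin, and all integral solutions lie in $U_b$. Since $f$ is special, Proposition \ref{prop:approx} gives a solution in $R^n$.

As $U$ was arbitrary, there are points $s\in X(L)$ as close to the $P_b$ as we wish. Fix $U$ and $f$, and choose $s$ so close that both $s$ and $\sigma s$ reduce to the origin at every $b\in S$. We link them in two steps.

\emph{Step 1. If $x,z\in R^n$ are solutions, $z\in T_x$, and $\xi_3(z)-\xi_3(x)\in R^*$, then $x$ and $z$ are $U$-linked.}

Expand $f(x+v)=f_1(v)+f_2(v)+f_3(v)$. Modulo $t$, the coefficient of $v_5$ in $f_1$ is $1$, and
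\[
f_2\equiv v_1v_2+v_3v_4+3\xi_3(x)v_3^2,\qquad f_3\equiv v_3^3.
\]
So the quadric $f_1=f_2=0$ has rank at least $4$. By Hensel's lemma it has a smooth $\OO_b$-point with $v_3=1$ for each $b\in S$. By weak approximation it has a point $v^0\in R^n$ with $v^0_3=1$. Put
\[
v^1=\frac{z-x}{\xi_3(z)-\xi_3(x)},\qquad v=(1-\tau)v^0+\tau v^1.
\]
For all $\tau\in k$ we have $f_1(v)=0$ and $f_3(v)\in R^*$. Hence $x-(f_2(v)/f_3(v))\,v$ is a solution in $R^n$. It equals $x$ for $\tau=0$ and $z$ for $\tau=1$. Its homogeneous coordinates $\bigl(f_3(v),\ f_3(v)x-f_2(v)v\bigr)$ form the required $U$-path.

\emph{Step 2.} By Proposition \ref{prop:approx} and Lemma \ref{lem:cubic} (2), there is a solution $y\in R^n$ with $\xi_3(y)\in R^*$ such that
\[
Y=X\cap T_x\cap T_y
\]
is smooth for both $x=s$ and $x=\sigma s$. Fix one of these two points $x$. Modulo $t$, the equations of $T_x$ and $T_y$ read
\[
\xi_5=0,\qquad \xi_3(y)\xi_4+\xi_5=\text{an affine function of }\xi_1,\xi_2,\xi_3.
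\]
So we can eliminate $\xi_4$ and $\xi_5$ over $R$. By (\ref{eq:normal}), the resulting equation of $Y$ in the other $n-2\geq 3$ variables is special at each $b\in S$. Proposition \ref{prop:approx} gives a point $z\in R^n$ of $Y$ such that $\xi_3(z)$ and $\xi_3(z)-\xi_3(y)$ are units. By Step 1, $z$ is $U$-linked to both $x$ and $y$. Thus $s$ and $\sigma s$ are both $U$-linked to $y$, and hence to each other.
\end{proof}

\section{Hasse principle and weak approximation for intersections of two quadrics}\label{sec:22}

\subsection{Geometry of intersections of two quadrics}
Let $X\subset\PP^n$, $n\geq 5$, be a smooth complete intersection $q_1=q_2=0$ over an infinite field, with a rational point $x$. Define $T_x$ as in Section \ref{sec:invariant}. We recall the quadric bundle used in \cite{CTSD}.

By smoothness, every member $q_\lambda$, $\lambda\in\PP^1$, of the pencil has rank at least $n$, and the general member is non-degenerate \cite{Reid}. Let $H_\lambda$ be the hyperplane $q_\lambda(x,\cdot)=0$. The form $q_\lambda$ defines quadrics
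\[
\Sigma_\lambda\subset\PP(H_\lambda/x),\qquad C_\lambda=\Sigma_\lambda\cap\PP(T_x/x).
\]
The rank of $\Sigma_\lambda$ is $\operatorname{rank}q_\lambda-2\geq 3$, and the general $\Sigma_\lambda$ is smooth. The rank of $C_\lambda$ is at least $\operatorname{rank}q_\lambda-4\geq 1$, so the $C_\lambda$ form a pencil.

A point $y\in X\setminus\PP(T_x)$ lies in exactly one hyperplane $H_{\lambda(y)}$. Projection from $x$ gives an isomorphism
\begin{equation}\label{eq:bundle}
X\setminus\PP(T_x)\cong\{(\lambda,v):v\in\Sigma_\lambda\setminus C_\lambda\}.
\end{equation}
Its inverse is $v\mapsto q'(v)x-q'(x,v)v$, where $q'$ is any other member of the pencil.

\begin{lem}\label{lem:22}
If $x$ is general, there are a dense open subset $V$ of an affine space and a smooth morphism $\phi:V\to X$ over the ground field, whose fibers are open subsets of quadrics of rank at least $3$.
\end{lem}

\begin{proof}
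The general $C_\lambda$ has rank at least $3$. For $n\geq 6$ this follows from the bound above. For $n=5$ it holds because the base locus $\Lambda_x$ of this pencil of conics consists of four distinct points.

Consider the pairs $(y,w)$, where $y\in X$ is general and $w$ is a smooth point of $C_{\lambda(y)}$. They form an integral variety that is smooth over $X$, with fibers of the required kind. A general $w\in\PP(T_x/x)$ lies on exactly one $C_\lambda$. By (\ref{eq:bundle}), the generic fiber of $(y,w)\mapsto w$ is therefore birational to a smooth quadric $\Sigma_\lambda$, which has the rational point $w$. So the variety of pairs is rational, and we take for $V$ a suitable open subset.
\end{proof}

\subsection{Linking a point to its conjugate}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $X$ have points over all completions of $K$. Here $\iota=n-3$, so Section \ref{sec:invariant} applies. Hypothesis \ref{hyp} follows from Lemma \ref{lem:22} for the generic point of $X$.

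The variety $X$ has an $L$-point, and the quadrics $\Sigma_\lambda$, $\lambda\in\PP^1(L)$, are rational. So $X(L)$ is Zariski dense by (\ref{eq:bundle}), and Lemma \ref{lem:22} gives $\phi:V\to X$ over $L$. After shrinking $V$, it is given by polynomials $(\phi_0,\ldots,\phi_n)$ with $\phi_0$ nowhere zero on $V$. Choose the local points $P_b$ in the dense open set $X^0\cap\phi(V)$. The fiber over $P_b$ is rational, so $P_b=\phi(a_b)$ for some $a_b\in V(L_b)$.

Given $U$, choose a ball $V_b\subset V(L_b)$ around $a_b$ that maps into $U_b$ and on which $\phi_0$ has constant valuation. Then $\phi(V_b)$ is a neighborhood of $P_b$. Take $a\in V(L)$ in all the $V_b$, and so close to the $a_b$ that $s=\phi(a)$ satisfies $\sigma s\in\phi(V_b)$ for all $b\in S$. By weak approximation on the fiber over $\sigma s$, we have $\sigma s=\phi(a')$ for some $a'\in V(L)$ that lies in all the $V_b$. For $\tau\in k$ the point $(1-\tau)a+\tau a'$ stays in these balls. Choose $c\in L^*$ such that $c\phi_0$ takes unit values on each $V_b$. Then
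\[
\gamma(\tau)=c\,\phi\bigl((1-\tau)a+\tau a'\bigr)
\]
is a $U$-path from $s$ to $\sigma s$. Theorem \ref{thm:criterion} with $m$ odd and Lemma \ref{lem:descent} give a $K$-point.
\end{proof}

\subsection{Weak approximation}

\begin{proof}[Proof of Theorem \ref{thm:wa}]
We follow \cite{CTSD}. Suppose that $X$ has points everywhere locally. Then it has a $K$-point $x$. By (\ref{eq:bundle}), it suffices to approximate local points $(\lambda_\nu,v_\nu)$ lying on smooth quadrics $\Sigma_{\lambda_\nu}$, where $\nu$ runs through a finite set of places that includes those of bad reduction. Choose $\lambda\in\PP^1(K)$ close to the $\lambda_\nu$. Then $\Sigma_\lambda$ is smooth and has local points close to the $v_\nu$. At any other place the reduction of $X$ is smooth, so the reduction of $\Sigma_\lambda$ has rank at least $3$. It has a smooth point over the finite residue field, and this point lifts. By Theorem \ref{thm:main} (1), $\Sigma_\lambda$ has a $K$-point. It is therefore rational and satisfies weak approximation.
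\end{proof}

\begin{thebibliography}{CTSSD87}

\bibitem[Bru78]{Brumer}
A.~Brumer, \emph{Remarques sur les couples de formes quadratiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{286} (1978), 679--681.

\bibitem[BV15]{BV}
T.~D. Browning and P.~Vishe, \emph{Rational points on cubic hypersurfaces over $\FF_q(t)$}, Geom. Funct. Anal. \textbf{25} (2015), 671--732.

\bibitem[CKM14]{CKM}
I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[CTSSD87]{CTSD}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P.~Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces. I}, J. Reine Angew. Math. \textbf{373} (1987), 37--107.

\bibitem[dJHS11]{dHS}
A.~J. de Jong, X.~He and J.~M. Starr, \emph{Families of rationally simply connected varieties over surfaces and torsors for semisimple groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 1--85.

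\bibitem[FJ08]{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem[Har62]{Hartshorne}
R.~Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.

\bibitem[Kol02]{Kollar}
J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem[KT25]{KT}
J.~Koll\'ar and Z.~Tian, \emph{Stable maps of curves and algebraic equivalence of $1$-cycles}, Duke Math. J. \textbf{174} (2025).

\bibitem[Mad08]{Madore}
D.~Madore, \emph{\'Equivalence rationnelle sur les hypersurfaces cubiques de mauvaise r\'eduction}, J. Number Theory \textbf{128} (2008), 926--944.

\bibitem[Mus01]{Mustata}
M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem[Rei72]{Reid}
M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

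\bibitem[Spr52]{Springer}
T.~A. Springer, \emph{Sur les formes quadratiques d'indice z\'ero}, C. R. Acad. Sci. Paris \textbf{234} (1952), 1517--1519.

\bibitem[Tia15]{TianWA}
Z.~Tian, \emph{Weak approximation for cubic hypersurfaces}, Duke Math. J. \textbf{164} (2015), 1401--1435.

\bibitem[Tia17]{Tian}
Z.~Tian, \emph{Hasse principle for three classes of varieties over global function fields}, Duke Math. J. \textbf{166} (2017), 3349--3424; arXiv:1505.06548.

\bibitem[Tia22]{TianLG}
Z.~Tian, \emph{Local-global principle and integral Tate conjecture for certain varieties}, arXiv:2211.15915.

\bibitem[TX26]{TX}
Z.~Tian and Z.~Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.

\bibitem[TZ14]{TZ}
Z.~Tian and H.~R. Zong, \emph{One-cycles on rationally connected varieties}, Compos. Math. \textbf{150} (2014), 396--408.

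\bibitem[Wan18]{Wang}
X.~Wang, \emph{Maximal linear spaces contained in the base loci of pencils of quadrics}, Algebr. Geom. \textbf{5} (2018), 359--397.

\end{thebibliography}

\end{document}
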